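\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bv}{\bm v}
\newcommand{\sm}{\mathsf m}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title[Absolute continuity for graphs twisted by cat maps]{Absolute Continuity of Semiclassical Measures for Graphs Twisted by Cat Maps}
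\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Ma twisted the Laplacian of a fixed regular graph by quantum cat maps and proved that most eigensections equidistribute. We treat all eigensections. Suppose that the holonomy acts amenably on Grassmannians, which on the two-torus just means that it is faithful. Then every semiclassical measure is absolutely continuous apart from atoms at rational points. Adding generic translations gives models, in every dimension, all of whose semiclassical measures are absolutely continuous. The results hold at all levels, extend to quasimodes of vanishing width, and use no Hecke symmetry. We also show that quantum unique ergodicity fails in the original model.
\end{abstract}
\maketitle

\section{Introduction}

Quantum ergodicity describes almost all eigenstates of a chaotic system and says nothing about the others. Kim and Ma \cite{KM} recently proved it for a regular graph twisted by quantum cat maps. We study the limits of arbitrary sequences of eigenstates of their model and show that these limits have no singular continuous part.

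\subsection{Main results}

\subsubsection{Twisted Laplacians}

Put $m=2n$. For $N\in2\mathbb N$, let $\cH_N$ be the space of quantum states of $\T^m$ and $\op_N$ the Weyl quantization, with the conventions of \cite[\S\S\,3, 7]{KM}. For $\omega\in\Z^m$, the unitary operators $U_{\omega/N}=\op_N(e^{2\pi\ii\langle\omega,\cdot\rangle})$ satisfy
\begin{equation}\label{weyl}
U_{\omega/N}U_{\omega'/N}=e^{\pi\ii\sigma(\omega,\omega')/N}U_{(\omega+\omega')/N},
\end{equation}
where $\sigma$ is the symplectic form.

Let $X$ be a finite connected $d$-regular graph with $d\geqslant3$. Loops and multiple edges are allowed. Each oriented edge carries an affine map $\alpha_{v,v'}(x)=\chi_{v,v'}x+b_{v,v'}$ of $\T^m$, with $\chi_{v,v'}\in\Sp_{2n}(\Z)$, and unitary operators $M_{v,v',N}$ on $\cH_N$. The reversed edge carries the inverses. We require only that
\begin{equation}\label{egorov}
\lim_{N\to\infty}\big\|M_{v,v',N}^{-1}\op_N(f)M_{v,v',N}-\op_N(f\circ\alpha_{v,v'})\big\|=0
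\end{equation}
for trigonometric polynomials $f$. The twisted Laplacian acts on maps $u\colon X\to\cH_N$ by
\[
(\Delta^Nu)(v)=\sum_{v'\sim v}M_{v,v',N}\,u(v').
\]
In the \emph{linear model} of \cite{KM}, all $b_{v,v'}$ vanish and $M_{v,v',N}$ is the quantum cat map of $\chi_{v,v'}$, with any choice of phase. For general $b_{v,v'}$, one obtains \eqref{egorov} by composing the cat map with the quantum translation by a nearest point of $N^{-1}\Z^m$.

\subsubsection{Semiclassical measures}

A sequence of \emph{quasimodes} consists of unit vectors $u_N$, indexed by an infinite subset of $2\mathbb N$, such that $\|(\Delta^N-\lambda_N)u_N\|\to0$ for some real $\lambda_N$. Exact eigensections are the main example. A \emph{semiclassical measure} is a family $(\mu_v)_{v\in X}$ of measures on $\T^m$ such that, for some sequence of quasimodes,
\[
\langle\op_N(f)u_N(v),u_N(v)\rangle\longrightarrow\int f\,d\mu_v\qquad(v\in X,\ f\in C^\infty(\T^m)).
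\]

\subsubsection{The assumption}

The fundamental group $\Gamma$ of $X$ at a vertex $v$ is free of rank $r\geqslant2$. It acts on $\T^m$ by the holonomy of the maps $\alpha_{v,v'}$, with linear part $\chi\colon\Gamma\to\Sp_{2n}(\Z)$. Let $\Gr=\bigsqcup_{0<k<m}\Gr_k(\R^m)$ be the space of nonzero proper subspaces of $\R^m$. We assume that $\Gamma$ acts amenably on it.

\smallskip
\noindent\textbf{[AM]} \emph{For every finite $\Gamma_0\subset\Gamma$ and $\eps>0$, there is a Borel map $V\mapsto\beta_V$ from $\Gr$ to probability measures on $\Gamma$ with $\|\beta_{\chi(\gamma)V}-\gamma\beta_V\|\leqslant\eps$ for all $V\in\Gr$ and $\gamma\in\Gamma_0$.}
\smallskip

For $n=1$, \textbf{[AM]} holds whenever $\chi$ is injective, because a discrete subgroup of $\SL_2(\R)$ acts amenably on the projective line \cite[Theorem 5.4.1]{BO}. In particular, for $n=1$ it follows from the assumption \textbf{[BIV]} of \cite{KM}.

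Let $\cE_v\subset\T^m$ be the set of points whose stabilizer in $\Gamma$ is not cyclic. The trivial group counts as cyclic.

\subsubsection{Absolute continuity}

\begin{theo}\label{main}
Assume \textbf{[AM]}. Then every semiclassical measure has the form
\[
\mu_v=\rho_v(x)\,dx+\sum_{x\in\cE_v}c_{v,x}\delta_x,\qquad\rho_v\in L^1(\T^m).
\]
The set $\cE_v$ is countable. In the linear model it equals $\mathbb Q^m/\Z^m$.
\end{theo}

The next result supplies examples in every dimension and removes the atoms. Let $E_1,\dots,E_r\in\Sp_{2n}(\Z)$ each have $2n$ distinct positive eigenvalues. In \S\,\ref{s61} we define when such a tuple is in \emph{general position}. This can always be arranged by conjugating each $E_i$ by a Zariski generic element of $\Sp_{2n}(\Z)$. For $n=1$ it means that the $2r$ eigenlines are distinct, as in the examples of \cite[\S\,10]{KM}. Label the edges of a spanning tree of $X$ by the identity, and the other $r$ edges by the maps $x\mapsto E_i^jx+b_i$.

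\begin{theo}\label{examples}
Suppose that $E_1,\dots,E_r$ are in general position and that $j$ is large. Then \textbf{[AM]} holds. Moreover, for Lebesgue almost every $(b_1,\dots,b_r)$, the sets $\cE_v$ are empty, so every semiclassical measure is absolutely continuous.
\end{theo}

In Theorem \ref{main}, the atoms cannot be omitted and the density cannot be replaced by a constant.

\begin{prop}\label{sharp}
Consider the linear model.
\begin{enumerate}
\item If $\chi$ is injective and $|\lambda|\leqslant2\sqrt{d-1}$, there are quasimodes with $\lambda_N=\lambda$ whose semiclassical measure is carried by $X\times\{0\}$.
\item Suppose that all $\chi_{v,v'}\equiv I\bmod2$. The phases of the cat maps can be chosen so that, for every normalized eigenfunction $\phi$ of the adjacency matrix of $X$, the family $\mu_v=|\phi(v)|^2dx$ is a semiclassical measure of exact eigensections.
\end{enumerate}
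\end{prop}

Part (2) applies to the examples of \cite[\S\,10]{KM} when $6\mid j$. Taking $X$ to be the complete graph on four vertices and $\phi=(1,-1,0,0)/\sqrt2$, we see that quantum unique ergodicity fails under the hypotheses of \cite{KM}. We do not decide whether exact eigensections of the linear model can produce atoms, or whether $\rho_v$ can vary along the torus.

\subsubsection{Measure rigidity}

A semiclassical measure need not be invariant under the holonomy. It only determines an invariant measure class, and the dynamical input must work at that level.

\begin{theo}\label{rigidity}
Let $m\geqslant2$, and let a countable group $\Gamma$ act on $\T^m$ by affine maps with linear parts $\chi(\gamma)\in\SL_m(\Z)$. Let $\mu$ be a quasi-invariant probability measure that is nonatomic and singular with respect to Lebesgue measure. Then there is a measurable family of probability measures $\eta_x$ on $\Gr$ such that $\eta_{\gamma x}=\chi(\gamma)\eta_x$ for every $\gamma$ and $\mu$-almost every $x$.
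\end{theo}

\subsection{Techniques and related results}

\subsubsection{Semiclassical measures}

The quantum unique ergodicity conjecture is due to Rudnick--Sarnak \cite{RS}, and Ma \cite{Ma} raised the question for graph vector bundles. In the presence of Hecke symmetries it was proved by Kurlberg--Rudnick \cite{KR} for cat maps and by Lindenstrauss \cite{Li} for compact arithmetic surfaces. Brooks--Lindenstrauss \cite{BL} extended the latter result to joint quasimodes of the Laplacian and one Hecke operator.

Without such symmetries, the main results on all eigenfunctions are entropy bounds \cite{An,AN} and support theorems \cite{DJ,Sc,DJe,Ki}. These allow singular continuous components, which do occur for a single cat map \cite{FNDB}. The work closest to ours in spirit is that of Rivi\`ere--Wolf \cite{RW}. They use measure rigidity to find a Lebesgue component for joint eigenfunctions of several \emph{commuting} cat maps. Here there is only one operator, and rigidity comes from the noncommutativity of its summands.

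\subsubsection{Rigidity}

Stationary measures on tori were classified by Bourgain--Furman--Lindenstrauss--Mozes \cite{BFLM} and Benoist--Quint \cite{BQ}. Their theorems do not apply to quasi-invariant measures, and we do not use them.

We smooth $\mu$ by Gaussians of all shapes and average the entropy over scales. This attaches to almost every point a convex function on $\SL_m(\R)/\mathrm{SO}_m$. Either this function singles out subspaces, or the tangent measures of $\mu$ are Gaussian. The Gaussian case is handled through directions between nearby points and directions of large frequencies.

Several ingredients are borrowed. The derivatives of entropy along the heat flow are classical \cite{Mc}. The convexity is an infinitesimal form of submodularity, which B\'enard--He \cite{BH} exploited for random walks. Averaging tangent measures over scales goes back to Furstenberg, see Hochman \cite{Ho}. Passing to directions is an idea of Burger \cite{Bu}, see also Ozawa \cite{Oz}. We use it through the defect measures of G\'erard \cite{Ge} and Tartar \cite{Ta}.

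\subsubsection{Waves on the tree}

By Theorem \ref{rigidity} and \textbf{[AM]}, the singular part of a limiting eigensection can be approximated by square-summable quasimodes on the regular tree. We extract from these a travelling wave, in the spirit of the nonbacktracking method of Anantharaman \cite{An2}. Its mass yields a stationary measure. The same convexity shows that this measure is invariant, which contradicts the nonamenability of $\Gamma$.

\subsection{Organization of the paper}

In \S\,\ref{s2} we construct the convex functions, and in \S\,\ref{s3} we localize them. Theorem \ref{rigidity} is proved in \S\,\ref{s4} and Theorem \ref{main} in \S\,\ref{s5}. We prove Theorem \ref{examples} and Proposition \ref{sharp} in \S\,\ref{s6}.

\section{Entropy and Convex Functions}\label{s2}

In \S\,\ref{s21} we differentiate the entropy of a smoothed measure, and in \S\,\ref{s22} we average it over scales. In \S\,\ref{s23} we apply the result to stationary measures.

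Throughout \S\S\,\ref{s2}--\ref{s4}, the group and the action are as in Theorem \ref{rigidity}. For a finite measure $\nu$ on $\T^m$, we write $|\nu|$ for its mass, $\tilde\nu$ for its periodic lift, and $\gamma\nu$ for its image under $\gamma$. Norms of measures are total variation norms.

\subsection{Gaussian smoothing}\label{s21}

Let $G_\Sigma$ be the centered Gaussian density with covariance $\Sigma>0$. Put
\[
p_{\nu,\Sigma}=\tilde\nu*G_\Sigma,\qquad H_\nu(\Sigma)=-\int_{\T^m}p_{\nu,\Sigma}\log p_{\nu,\Sigma}.
\]
With the notation $g\cdot\Sigma=g\Sigma g^T$, we have
\begin{equation}\label{cov}
p_{\gamma\nu,\chi(\gamma)\cdot\Sigma}=p_{\nu,\Sigma}\circ\gamma^{-1},\qquad H_{\gamma\nu}(\chi(\gamma)\cdot\Sigma)=H_\nu(\Sigma).
\end{equation}
Let $\cP$ be the symmetric space of positive definite matrices of determinant one, with base point $z_0=I$. Its geodesics are
\[
c(t)=g_tg_t^T,\qquad g_t=ge^{tA/2},
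\]
where $g\in\SL_m(\R)$ and $A$ is symmetric and traceless. The speed of $c$ is the Hilbert--Schmidt norm $\|A\|$. The letter $\xi$ always denotes a standard Gaussian vector in $\R^m$.

\begin{lemma}\label{hess}
Let $\mathsf X$ be independent of $\xi$ with law $\nu$. Put $\mathsf Y=\mathsf X+e^{-s}g_t\xi\in\T^m$ and $C=\mathrm{Cov}(\xi\mid\mathsf Y)$. Then $H=H_\nu(e^{-2s}c(t))$ satisfies
\[
|\partial_tH|\leqslant m\|A\|,\qquad\partial_t^2H=\tfrac14\,\E\|[A,C]\|^2+\partial_sR,
\]
for a smooth function $R(t,s)$ with $|R|\leqslant\|A\|^2$.
\end{lemma}

\begin{proof}
After multiplying $g$ on the right by a rotation, we may assume that $A=\mathrm{diag}(a_i)$. Regard $H$ as a function of $u\in\R^m$ through $\Sigma=g\,\mathrm{diag}(e^{u_i})g^T$, so that $u_i=ta_i-2s$. Put $p=p_{\nu,\Sigma}$ and $\ell=\log p$. Subscripts on $p$ and $\ell$ denote derivatives along the columns of $g\,\mathrm{diag}(e^{u_i/2})$. Then
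\[
\partial_{u_i}p=\tfrac12p_{ii},\qquad\ell_i(\mathsf Y)=-\E(\xi_i\mid\mathsf Y),\qquad\ell_{ij}(\mathsf Y)=C_{ij}\quad(i\neq j).
\]
Integration by parts gives $\partial_{u_i}H=\frac12\int p\,\ell_i^2\in[0,\frac12]$, which implies the first bound. For $j\neq i$, we use $\partial_{u_j}\ell=\frac12(\ell_{jj}+\ell_j^2)$ and integrate by parts again:
\[
\partial_{u_j}\int p\,\ell_i^2=\int p\,(\ell_{ij}^2+2\ell_i\ell_{ijj}+2\ell_i\ell_j\ell_{ij})=\int p\,\ell_{ij}^2+2\int\ell_i\,(p\,\ell_{ij})_j=-\int p\,\ell_{ij}^2.
\]
Thus $\partial_{u_i}\partial_{u_j}H=-\frac12\E C_{ij}^2$ for $i\neq j$. Since $\partial_t=\sum a_i\partial_{u_i}$ and $\partial_s=-2\sum\partial_{u_i}$,
\[
\partial_t^2=-\tfrac12\,\partial_s\sum_ia_i^2\partial_{u_i}-\tfrac12\sum_{i,j}(a_i-a_j)^2\partial_{u_i}\partial_{u_j}.
\]
The lemma follows with $R=-\frac12\sum a_i^2\partial_{u_i}H$.
\end{proof}

\subsection{Averaging over scales}\label{s22}

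Fix a nonprincipal ultrafilter on $\mathbb N$. For a bounded measurable function $a(s)$, let $\Av a$ be the limit of $T^{-1}\int_0^Ta(s)\,ds$ along it. Define
\[
F_\nu(z)=\Av\big[H_\nu(e^{-2s}z)-H_\nu(e^{-2s}z_0)\big],\qquad z\in\cP.
\]

\begin{prop}\label{convex}
The map $\nu\mapsto F_\nu$ is additive and positively homogeneous. The function $F_\nu$ is convex and $m|\nu|$-Lipschitz, and $F_{\gamma\nu}(\chi(\gamma)\cdot z)-F_\nu(z)$ does not depend on $z$. If $|\nu|=1$ and $\psi\in C_c^\infty(\R)$, then
\begin{equation}\label{second}
\int\psi''(t)F_\nu(c(t))\,dt=\tfrac14\Av\int\psi(t)\,\E\|[A,C]\|^2\,dt.
\end{equation}
\end{prop}

\begin{proof}
Homogeneity follows from $H_{a\nu}=aH_\nu-|\nu|a\log a$, and the transformation rule from \eqref{cov}. Lemma \ref{hess} gives the Lipschitz bound. It also gives \eqref{second}, since the average of $\partial_sR$ over $[0,T]$ is $O(1/T)$. Convexity follows from \eqref{second}.

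For additivity, let $\nu=\nu_1+\nu_2$ have mass one, and put $f=d\nu_1/d\nu$. With $h(t)=-t\log t-(1-t)\log(1-t)$, we have
\[
(H_{\nu_1}+H_{\nu_2}-H_\nu)(e^{-2s}z)=\E\,h\big(\E(f(\mathsf X)\mid\mathsf Y)\big),\qquad\mathsf Y=\mathsf X+e^{-s}z^{1/2}\xi.
\]
Approximating $f$ by continuous functions shows that $\E(f(\mathsf X)\mid\mathsf Y)\to f(\mathsf X)$ in $L^2$ as $s\to\infty$. So the left side has a limit independent of $z$, and $F_\nu=F_{\nu_1}+F_{\nu_2}$.
\end{proof}

\subsection{Stationary measures}\label{s23}

For strongly irreducible linear walks, statements of the following kind go back to \cite{BFLM,BQ}.

\begin{prop}\label{stiff}
Let $\vartheta$ be a symmetric probability measure on $\Gamma$ such that $\sum\vartheta(\gamma)\log\|\chi(\gamma)\|<\infty$. If a probability measure $\nu$ on $\T^m$ satisfies $\nu=\sum\vartheta(\gamma)\gamma\nu$, then $\gamma\nu=\nu$ whenever $\vartheta(\gamma)>0$.
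\end{prop}

\begin{proof}
Put $\kappa=\frac12\sum\vartheta(\gamma)\|\gamma\nu-\nu\|^2$. By stationarity and Pinsker's inequality, at any covariance $\Sigma$,
\[
H_\nu-\sum\vartheta(\gamma)H_{\gamma\nu}=\sum\vartheta(\gamma)\int p_{\gamma\nu}\log\frac{p_{\gamma\nu}}{p_\nu}\geqslant\tfrac12\sum\vartheta(\gamma)\|p_{\gamma\nu}-p_\nu\|_{L^1}^2.
\]
For $\Sigma=e^{-2s}z$, the lower limit of the right side as $s\to\infty$ is at least $\kappa$. Apply $\Av$, which commutes with the sum on the left by the Lipschitz bound and the moment assumption. Using \eqref{cov}, we get
\begin{equation}\label{super}
\sum\vartheta(\gamma)F_\nu(\chi(\gamma)^{-1}\cdot z)\leqslant F_\nu(z)-\kappa\qquad(z\in\cP).
\end{equation}

Let $(\gamma_i)_{i\in\Z}$ be independent with law $\vartheta$. For $k\geqslant1$, put
\[
B_k=\chi(\gamma_k\cdots\gamma_1),\qquad B_{-k}=\chi(\gamma_0\gamma_{-1}\cdots\gamma_{1-k})^{-1},\qquad z_{\pm k}=B_{\pm k}^{-1}\cdot z_0.
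\]
By symmetry, $z_k$ and $z_{-k}$ have the same law. Iterating \eqref{super} gives $\E F_\nu(z_{\pm k})\leqslant-k\kappa$.

By the two-sided theorem of Oseledets \cite{Os}, there is almost surely a traceless real diagonalizable matrix $L$ such that $k^{-1}\log|B_ky|\to\lambda$ as $k\to\pm\infty$, whenever $Ly=\lambda y\neq0$ or $y\in\ker L\setminus\{0\}$ and $\lambda=0$. Hence $\|B_ke^{-kL}\|\leqslant e^{o(|k|)}$. The inverse obeys the same bound because the determinant is one. Choose $g\in\SL_m(\R)$ with $g^{-1}Lg$ diagonal. Then $c(t)=e^{-tL}\cdot gg^T$ is a geodesic, possibly constant, and $\dist(z_k,c(k))=o(|k|)$. By convexity,
\[
F_\nu(z_k)+F_\nu(z_{-k})\geqslant2F_\nu(c(0))-o(k).
\]
The variables $F_\nu(z_{\pm k})/k$ are dominated by averages of independent copies of an integrable variable, so they are uniformly integrable. Taking expectations gives $\kappa\leqslant0$.
\end{proof}

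\section{Tangent Measures}\label{s3}

In \S\,\ref{s31} we attach a random tangent measure to almost every point. In \S\,\ref{s32} we relate it to a pointwise version of $F_\nu$. Throughout, $\mu$ is a quasi-invariant probability measure.

\subsection{The distribution of blow-ups}\label{s31}

Put $w(y)=(1+|y|)^{-m-1}$. Let $\cM$ be the set of nonzero measures $\tau$ on $\R^m$ with $\int w\,d\tau<\infty$, modulo positive scalars. We identify $\tau$ with the probability measure proportional to $w\tau$ and use the weak topology. The group $\SL_m(\R)$ acts continuously on $\cM$. Let $\nu_{x,s}\in\cM$ be the image of $\tilde\nu$ under $y\mapsto e^s(y-x)$.

For $0<\rho\leqslant1\leqslant R$, we have
\begin{equation}\label{doubling}
\int\frac{\tilde\nu(B(x,R\rho))}{\tilde\nu(B(x,\rho))}\,d\nu(x)\leqslant C_mR^m|\nu|.
\end{equation}
To see this, tile the torus by equal cubes of diameter less than $\rho$ and comparable to $\rho$. Bound the denominator below by the mass of the cube containing $x$. The integral is then at most the sum of the masses of the $R\rho$-neighborhoods of the cubes.

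Summing \eqref{doubling} over dyadic shells shows that the probability measure identified with $\nu_{x,s}$ has mass $O(1/R)$ outside $B(0,R)$, on average over $x$ and uniformly in $s\geqslant0$. So the laws of $\nu_{x,s}$ under $\nu$ form a tight family. Hence there are probability measures $P_x$ on $\cM$ such that
\begin{equation}\label{defP}
\Av\int f(x)\Phi(\mu_{x,s})\,d\mu(x)=\int f(x)P_x(\Phi)\,d\mu(x)
\end{equation}
for continuous $f$ and bounded continuous $\Phi$. By approximation, this holds for all $f\in L^1(\mu)$.

\begin{lemma}\label{scenery}
For every finite measure $\nu\ll\mu$ and bounded continuous $\Phi$,
\begin{equation}\label{Pnu}
\Av\int\Phi(\nu_{x,s})\,d\nu(x)=\int P_x(\Phi)\,d\nu(x).
\end{equation}
For $\mu$-almost every $x$, we have $P_{\gamma x}=\chi(\gamma)P_x$, and the support of $P_x$-almost every $\tau$ contains $0$.
\end{lemma}

\begin{proof}
Write $\nu=f\mu$. By the Besicovitch differentiation theorem, the $\mu$-average of $|f-f(x)|$ over $B(x,\rho)$ tends to zero as $\rho\to0$, for almost every $x$. So for $\nu$-almost every $x$ and every $R$, the normalized restrictions of $\nu_{x,s}$ and $\mu_{x,s}$ to $B(0,R)$ become close in total variation. By tightness, $\Phi(\nu_{x,s})-\Phi(\mu_{x,s})\to0$ in $\nu$-measure. Thus \eqref{defP} gives \eqref{Pnu}.

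Since $(\gamma\nu)_{\gamma x,s}=\chi(\gamma)\nu_{x,s}$, applying \eqref{Pnu} to $\nu$ and $\gamma\nu$ gives equivariance.

For $0<\rho<R$, the set $\{\tau:\tau(\overline B(0,\rho))<\eps\,\tau(B(0,R))\}$ is open. By \eqref{doubling} and Markov's inequality, its measure under $\int P_x\,d\mu$ is at most $C_m\eps(R/\rho)^m$. Letting $\eps\to0$, for all rational $\rho$ and $R$, proves the last claim.
\end{proof}

\subsection{Pointwise convex functions}\label{s32}

For $\tau\in\cM$ and $g\in\SL_m(\R)$, put
\[
\Lambda_{\tau,g}(\theta)=\log\int e^{\langle\theta,y\rangle-|y|^2/2}\,d(g^{-1}\tau)(y).
\]
This smooth function on $\R^m$ is defined up to an additive constant.

\begin{prop}\label{pointwise}
There is a measurable family of convex $m$-Lipschitz functions $F_x$ on $\cP$ with the following properties for $\mu$-almost every $x$.
\begin{enumerate}
\item For every $\gamma$, the difference $F_{\gamma x}(\chi(\gamma)\cdot z)-F_x(z)$ does not depend on $z$.
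\item If $F_x$ is constant on a segment $\{ge^{tA}g^T:0\leqslant t\leqslant1\}$, then $P_x$-almost every $\tau$ satisfies $[A,\nabla^2\Lambda_{\tau,g}(\theta)]=0$ for all $\theta\in\R^m$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{convex}, $f\mapsto F_{f\mu}(z)$ extends to a bounded linear functional on $L^1(\mu)$. Represent it by a bounded function for $z$ in a countable dense set, and extend by the Lipschitz bound. This gives $m$-Lipschitz functions $F_x$ with $F_\nu=\int F_x\,d\nu$ for all $\nu\ll\mu$. Property (1) follows from the transformation rule for $F_\nu$.

By Bayes' formula, the matrix $C$ of Lemma \ref{hess} equals $\nabla^2\Lambda_{\tau,g_t}(\xi)$ with $\tau=\nu_{\mathsf X,s}$. The function
\[
\Phi_{g,A}(\tau)=\E\min\big(1,\tfrac14\|[A,\nabla^2\Lambda_{\tau,g}(\xi)]\|^2\big)
\]
is bounded and jointly continuous in $(g,A,\tau)$. For $\psi\geqslant0$, \eqref{second} and \eqref{Pnu} give
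\[
\iint\psi''(t)F_x(c(t))\,dt\,d\nu(x)\geqslant\iint\psi(t)P_x(\Phi_{g_t,A})\,dt\,d\nu(x)
\]
for every $\nu\ll\mu$. Take a countable dense set of triples $(g,A,\psi)$. It follows that, for almost every $x$ and all geodesics,
\[
(F_x\circ c)''(t)\geqslant P_x(\Phi_{g_t,A})
\]
in the sense of distributions. In particular $F_x$ is convex. If it is constant on $c([0,1])$, the right side vanishes for $0<t<1$, and by continuity for $t=0$. This is (2).
\end{proof}

\section{Rigidity of Quasi-invariant Measures}\label{s4}

This section proves Theorem \ref{rigidity}. After a compactness lemma in \S\,\ref{s41}, we treat point-like tangent measures in \S\,\ref{s42} and absolutely continuous ones in \S\,\ref{s43}. In \S\,\ref{s44} we use the functions $F_x$ to reduce to these cases.

Call a measurable family $(\eta_x)$ of finite measures on $\Gr$ a \emph{field} if $\eta_{\gamma x}=\chi(\gamma)\eta_x$ almost everywhere and $\eta_x\neq0$ on a set of positive measure. That set is invariant, and $\eta_x$ can be normalized on it. The restriction of $\mu$ to the complement is again quasi-invariant, nonatomic and singular. By exhaustion, it therefore suffices to find one field for every $\mu$ as in the theorem. We write $\overline P=\int P_x\,d\mu$.

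\subsection{Approximate fields}\label{s41}

\begin{lemma}\label{approx}
Let $(\eta^K_x)$, for $K\in\mathbb N$, be measurable families of measures on $\Gr$ of mass at most one. Suppose that $\liminf_K\int|\eta_x^K|\,d\mu>0$, and that
\[
\lim_{K\to\infty}\int\big|\eta^K_{\gamma x}(\varphi)-\eta^K_x(\varphi\circ\chi(\gamma))\big|\,d\mu(x)=0
\]
for all $\gamma\in\Gamma$ and $\varphi\in C(\Gr)$. Then a field exists.
\end{lemma}

\begin{proof}
Take a weak-$*$ limit point in the dual of $L^1(\mu;C(\Gr))$. Composition with $\gamma$ is weak-$*$ continuous because $\mu$ is quasi-invariant, so the limit is equivariant. It is nonzero because $\Gr$ is compact.
\end{proof}

\subsection{Point-like tangent measures}\label{s42}

\begin{lemma}\label{dirac}
If $\mu$ is nonatomic and $c=\overline P(\{\delta_0\})>0$, then a field exists.
\end{lemma}

\begin{proof}
Let $\nu$ be equivalent to $\mu$. For $k\geqslant0$, let $\theta_x^{\rho,k}[\nu]$ be the image under $y\mapsto\R(y-x)$ of the measure
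\[
\tilde\nu|_{B(x,e^{-k}\rho)}\big/\tilde\nu(B(x,e^k\rho)).
\]
As $\nu$ has no atoms, this is a measure on $\Gr_1$. It has mass at most one and decreases with $k$. Put $\theta_x^\rho[\nu]=K^{-1}\sum_{k=K+1}^{2K}\theta_x^{\rho,k}[\nu]$.

Suppose that $\|\chi(\gamma)^{\pm1}\|\leqslant e^l$ for an integer $l\leqslant K$. Both $\chi(\gamma)\theta_x^{\rho,k}[\mu]$ and $\theta_{\gamma x}^{\rho,k}[\gamma\mu]$ lie between $\theta_{\gamma x}^{\rho,k+l}[\gamma\mu]$ and $\theta_{\gamma x}^{\rho,k-l}[\gamma\mu]$. The sum over $k$ telescopes, so
\[
\big\|\chi(\gamma)\theta_x^\rho[\mu]-\theta_{\gamma x}^\rho[\gamma\mu]\big\|\leqslant2l/K.
\]
By the differentiation theorem, $\|\theta_{\gamma x}^\rho[\gamma\mu]-\theta_{\gamma x}^\rho[\mu]\|\to0$ almost everywhere as $\rho\to0$.

The function $\tau\mapsto\tau(B(0,e^{-2K}))/\tau(\overline B(0,e^{2K}))$, with $0/0=0$, is lower semicontinuous on $\cM$ and equals one at $\delta_0$. Hence \eqref{defP} gives
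\[
\limsup_{\rho\to0}\int|\theta_x^\rho[\mu]|\,d\mu\geqslant c.
\]
We can therefore choose $\rho_K\to0$ so that $\eta_x^K=\theta_x^{\rho_K}[\mu]$ satisfies the hypotheses of Lemma \ref{approx}.
\end{proof}

\subsection{Absolutely continuous tangent measures}\label{s43}

\begin{lemma}\label{flat}
Suppose that $\mu$ is singular, and that the measures with a positive continuous density have $\overline P$-measure $c>0$. Then a field exists.
\end{lemma}

\begin{proof}
Let $Z_k$ be the finite set of points of $\SL_m(\Z)\cdot z_0$ within distance $k$ of $z_0$. Fix $K$.

\emph{Step 1: choice of scales.} For $\rho>0$, the function
\[
\Psi_\rho(\tau)=\E\min_{z\in Z_{2K}}\frac{(\tau*G_{\rho^2z})(\rho\xi)}{(\tau*G_{\rho^2z_0})(\rho\xi)}\in[0,1]
\]
is continuous on $\cM$. It tends to one as $\rho\to0$ if $\tau$ has a positive continuous density. Moreover,
\[
\int\Psi_\rho(\mu_{x,s})\,d\mu(x)=\int_{\T^m}\min_{z\in Z_{2K}}p_{\mu,\rho^2e^{-2s}z}.
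\]
By \eqref{defP}, there are thus $s_j\to\infty$ such that the functions
\[
q_j[\nu]=\frac1K\sum_{k=K+1}^{2K}\ \min_{z\in Z_k}p_{\nu,e^{-2s_j}z}
\]
satisfy $\int q_j[\mu]\geqslant c/2$.

These functions have three further properties. If $\dist(\chi(\gamma)\cdot z_0,z_0)\leqslant l\leqslant K$ with $l$ an integer, then $Z_{k-l}\subset\chi(\gamma)\cdot Z_k\subset Z_{k+l}$. So \eqref{cov} and telescoping give
\begin{equation}\label{q1}
\big\|q_j[\mu]\circ\gamma^{-1}-q_j[\gamma\mu]\big\|_{L^1}\leqslant2l/K.
\end{equation}
Next, for continuous $f\geqslant0$ and finite measures $\nu,\nu'$,
\begin{equation}\label{q2}
\|q_j[f\mu]-fq_j[\mu]\|_{L^1}\to0,\qquad\|q_j[\nu]-q_j[\nu']\|_{L^1}\leqslant|Z_{2K}|\,\|\nu-\nu'\|.
\end{equation}
Finally, if $\nu\ll\mu$, then $\zeta_j=\sqrt{q_j[\nu]}$ tends weakly to zero in $L^2(\T^m)$. Indeed, $\zeta_j^2\leqslant p_{\nu,e^{-2s_j}z_0}$, and these densities converge weakly to the singular measure $\nu$. Apply the Cauchy--Schwarz inequality on an open set of small volume carrying almost all of $\nu$, and on its complement. This gives $\|\zeta_j\|_{L^1}\to0$.

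\emph{Step 2: defect measures.} For $\varphi\in C(\Gr_{m-1})$, let $T_\varphi$ multiply the Fourier mode of frequency $\omega\neq0$ by $\varphi(\omega^\perp)$ and annihilate constants. Its commutator with any Fourier mode is compact. So $f\otimes\varphi\mapsto fT_\varphi$ defines a $*$-homomorphism from $C(\T^m\times\Gr_{m-1})$ to the Calkin algebra. It intertwines the action of $(\gamma,\chi(\gamma))$ with conjugation by $\zeta\mapsto\zeta\circ\gamma^{-1}$.

Since $\zeta_j$ is weakly null, the formula
\[
\int f\otimes\varphi\,d\mathbf m[\nu]=\lim_j\langle fT_\varphi\zeta_j,\zeta_j\rangle,
\]
with the limit taken along our ultrafilter, defines a positive measure $\mathbf m[\nu]$. Its marginal on $\T^m$ is at most $\nu$, and $|\mathbf m[\mu]|\geqslant c/2$. The measures defined in this way by two weakly null sequences $\zeta_j,\zeta_j'$ differ in norm by at most $\limsup\|\zeta_j-\zeta_j'\|(\|\zeta_j\|+\|\zeta_j'\|)$.

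Now $\|\sqrt q-\sqrt{q'}\|_{L^2}^2\leqslant\|q-q'\|_{L^1}$. So \eqref{q2} gives $\mathbf m[f\mu]=f\,\mathbf m[\mu]$, first for continuous $f\geqslant0$ and then for all nonnegative $f\in L^1(\mu)$. Write $\mathbf m[\mu]=\int\delta_x\otimes\eta_x^K\,d\mu$, with $|\eta_x^K|\leqslant1$. Then
\[
\mathbf m[\gamma\mu]=\int\delta_{\gamma x}\otimes\eta^K_{\gamma x}\,d\mu,\qquad\gamma\,\mathbf m[\mu]=\int\delta_{\gamma x}\otimes\chi(\gamma)\eta_x^K\,d\mu.
\]
By \eqref{q1}, $\int\|\eta^K_{\gamma x}-\chi(\gamma)\eta_x^K\|\,d\mu\leqslant2\sqrt{2l/K}$. Lemma \ref{approx} applies.
\end{proof}

\subsection{Minimizers of the convex functions}\label{s44}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Let $Y_x\subset\cP$ be the set of minimizers of $F_x$. It is closed and convex, depends measurably on $x$, and satisfies $Y_{\gamma x}=\chi(\gamma)\cdot Y_x$. Each of the first three cases below defines an invariant set of points $x$. We show that a field exists if one of these sets has positive measure.

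\emph{Case 1: $Y_x$ is empty.} Let $J_x^K$ be the unique minimizer of $F_x+\frac1{2K}\dist(\cdot,z_0)^2$. Any accumulation point as $K\to\infty$ would minimize $F_x$, so $J_x^K\to\infty$. In a Hadamard space, this minimizer is a $1$-Lipschitz function of the base point $z_0$ \cite[Theorem 2.2.22]{Ba}. Hence
\begin{equation}\label{prox}
\dist(J^K_{\gamma x},\chi(\gamma)\cdot J_x^K)\leqslant\dist(z_0,\chi(\gamma)\cdot z_0).
\end{equation}
For $z\neq z_0$ with eigenvalues $\lambda_1\geqslant\dots\geqslant\lambda_m$, let $V_k(z)$ be the span of the first $k$ eigenvectors, and put
\[
\eta(z)=\sum_{k=1}^{m-1}\frac{\log(\lambda_k/\lambda_{k+1})}{\log(\lambda_1/\lambda_m)}\,\delta_{V_k(z)},\qquad\eta(z_0)=0.
\]
Fix $g\in\SL_m(\R)$, and let $z\to\infty$ with $\dist(z',g\cdot z)$ bounded. We claim that $\eta(z')-g\eta(z)\to0$ weakly.

We have $C^{-1}z'\leqslant g\cdot z\leqslant Cz'$. So the eigenvalues of $z$ and $z'$ agree up to bounded factors, and the weights differ by $o(1)$. Pass to a subsequence along which each ratio $\lambda_k/\lambda_{k+1}$ is bounded or tends to infinity. In the first case the $k$th weight tends to zero. In the second, divide $\bigwedge^kz$ and $\bigwedge^kz'$ by $\lambda_1\cdots\lambda_k$. Their subsequential limits have rank one, with ranges $\bigwedge^k\lim V_k(z)$ and $\bigwedge^k\lim V_k(z')$. The matrix inequalities force $\lim V_k(z')=g\lim V_k(z)$, which proves the claim.

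By \eqref{prox}, Lemma \ref{approx} applies to $\eta_x^K=\eta(J_x^K)$, extended by zero outside the present case.

\emph{Case 2: $Y_x$ is a point $z$.} Take for $\eta_x$ the probability measure on $\Gr_1$ that is invariant under the stabilizer of $z$.

\smallskip
In the remaining cases $Y_x$ has at least two points. Let $\cA_x$ be the unital algebra generated by the matrices $z'z^{-1}$ with $z,z'\in Y_x$. It satisfies $\cA_{\gamma x}=\chi(\gamma)\cA_x\chi(\gamma)^{-1}$. Choose $gg^T\in Y_x$. The algebra $\cA=g^{-1}\cA_xg$ is generated by the identity and finitely many symmetric traceless matrices $A$ with $ge^Ag^T\in Y_x$. It is closed under transposition, hence semisimple.

\emph{Case 3: $\cA_x$ is not simple.} The images of its minimal central idempotents form a finite subset of $\Gr$. Take the uniform measure on it.

\emph{Case 4: $\cA_x$ is simple.} We may now assume that this holds almost everywhere. The algebra $\cA$ contains a nonscalar symmetric matrix, hence a nontrivial idempotent, so it is not a field. Being simple, it is therefore not commutative. Pick generators $A,B$ with $[A,B]\neq0$.

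By Proposition \ref{pointwise}(2), for $P_x$-almost every $\tau$, the Hessian of $\Lambda_{\tau,g}$ commutes everywhere with all the generators. Let $Q=\nabla^3\Lambda_{\tau,g}(\theta)$. In this symmetric trilinear form, a generator can be moved from any argument to any other. Hence
\[
Q(ABy_1,y_2,y_3)=Q(y_1,Ay_2,By_3)=Q(BAy_1,y_2,y_3).
\]
The space $\{y:Q(y,\cdot,\cdot)=0\}$ is thus $\cA$-invariant and contains the image of $[A,B]$. The two-sided ideal generated by $[A,B]$ contains the identity, so $Q=0$.

Therefore $\Lambda_{\tau,g}$ is a polynomial of degree at most two, and $e^{-|y|^2/2}g^{-1}\tau$ is a possibly degenerate Gaussian measure. So $\tau$ has a positive continuous density on an affine subspace $V(\tau)$, which is its support. By Lemma \ref{scenery}, $V(\tau)$ contains $0$.

If $0<\dim V(\tau)<m$ with positive $\overline P$-probability, restrict $P_x$ to this event and push it forward by $V$. This is a field, by Lemma \ref{scenery}. Otherwise $\dim V(\tau)=0$ or $\dim V(\tau)=m$ with positive probability, and Lemma \ref{dirac} or Lemma \ref{flat} applies.
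\end{proof}

\section{Absolute Continuity}\label{s5}

This section proves Theorem \ref{main}, so we assume \textbf{[AM]}. In \S\,\ref{s51} we pass to a limiting eigensection on the tree. In \S\,\ref{s52} we construct cutoffs for its singular part. In \S\,\ref{s53} we study quasimodes on the tree, and in \S\,\ref{s54} we conclude.

Let $\mathbf T_d$ be the universal cover of $X$. Fix a root $o$ and a fundamental domain $D$ for the action of $\Gamma$ on its vertices. Let $\cE$ be the set $\cE_v$ at the image of $o$. We write $\Delta$ for the adjacency operator of $\mathbf T_d$, and $q=d-1$.

\subsection{The limiting eigensection}\label{s51}

Let $\bv\in\mathbf T_d$ correspond to the path $(v_0,\dots,v_k)$ starting at the base vertex, with $v_k=v$. Put
\[
\alpha_{\bv}=\alpha_{v_0,v_1}\cdots\alpha_{v_{k-1},v_k},\qquad M_{\bv,N}=M_{v_0,v_1,N}\cdots M_{v_{k-1},v_k,N}.
\]
An element $\gamma\in\Gamma$ acts on $\T^m$ by $\alpha_{\gamma o}$, and $\alpha_{\gamma\bv}=\gamma\circ\alpha_{\bv}$.

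Let $u_N$ be quasimodes with semiclassical measure $(\mu_v)$. Let $\cH$ be the Hilbert ultraproduct of the $\cH_N$ along a nonprincipal ultrafilter on their index set. By \eqref{weyl}, the $U_{\omega/N}$ define a unitary representation of $\Z^m$ on $\cH$. The spectral theorem extends it to a representation $\pi$ of the bounded Borel functions on $\T^m$. Each $y\in\cH$ has a spectral measure $\sm_y(f)=\langle\pi(f)y,y\rangle$, and
\begin{equation}\label{spec}
\|\sm_y-\sm_{y'}\|\leqslant\|y-y'\|(\|y\|+\|y'\|),\qquad\sm_{y+y'}\leqslant2\sm_y+2\sm_{y'}.
\end{equation}

Let $u(\bv)\in\cH$ be the class of $(M_{\bv,N}u_N(v))_N$, and let $\lambda$ be the limit of $\lambda_N$ along the ultrafilter. Then $\Delta u=\lambda u$ pointwise. By \eqref{egorov}, the measure $\mu_{\bv}=\sm_{u(\bv)}$ equals $\alpha_{\bv}\mu_v$. Thus
\begin{equation}\label{limit}
\Delta u=\lambda u,\qquad\mu_{\gamma\bv}=\gamma\mu_{\bv}.
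\end{equation}
Since $\alpha_{\bv}\cE_v=\cE$, we must show that the singular part of every $\mu_{\bv}$ is carried by $\cE$.

\subsection{Amenability of the singular part}\label{s52}

\begin{lemma}\label{exceptional}
The set $\cE$ is countable. In the linear model it equals $\mathbb Q^m/\Z^m$.
\end{lemma}

\begin{proof}
If a subgroup fixes $V\in\Gr$, the measures $\beta_V$ are almost invariant under it. So it is amenable, and hence cyclic.

Every noncyclic subgroup of $\Gamma$ contains a noncyclic subgroup $\Gamma'$ with two generators, and there are countably many such $\Gamma'$. The fixed set of $\Gamma'$ is empty or a coset of the closed subgroup of $\T^m$ fixed by $\chi(\Gamma')$. This subgroup is finite, since otherwise $\chi(\Gamma')$ would fix a line. So $\cE$ is countable, and it consists of rational points in the linear model. Conversely, in that model rational points have finite orbits.
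\end{proof}

\begin{lemma}\label{cutoff}
Let $\mu$ be a singular quasi-invariant probability measure with $\mu(\cE)=0$. Then no invariant probability measure is absolutely continuous with respect to $\mu$. For every $\eps>0$, there are Borel functions $a_{\bv}\colon\T^m\to[0,1]$ such that, for $\mu$-almost every $x$ and all $\bv\sim\bv'$,
\begin{equation}\label{reiter}
\sum_{\gamma\in\Gamma}a_{\gamma\bv}(\gamma x)=1,\qquad\sum_{\gamma\in\Gamma}|a_{\gamma\bv}(\gamma x)-a_{\gamma\bv'}(\gamma x)|\leqslant\eps.
\end{equation}
\end{lemma}

\begin{proof}
There is an equivariant family of probability measures $\eta_x$ on $\Gr$. On the nonatomic part of $\mu$, this is Theorem \ref{rigidity}. The stabilizer of an atom is cyclic, so it preserves a probability measure on $\Gr$, which we transport along the orbit.

Given $\Gamma_0$ and $\eps$, put $\beta_x=\int\beta_V\,d\eta_x(V)$. Then $\|\beta_{\gamma x}-\gamma\beta_x\|\leqslant\eps$ for $\gamma\in\Gamma_0$. If an invariant probability measure $\nu\ll\mu$ existed, the measures $\int\beta_x\,d\nu$ would be almost invariant, and $\Gamma$ would be amenable. This proves the first claim.

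Now let $\Gamma_0$ consist of the $\gamma$ for which $\gamma D$ meets or is adjacent to $D$. For $\bv\in\delta D$ with $\delta\in\Gamma$, put $a_{\bv}(x)=\beta_{\delta^{-1}x}(\delta^{-1})$. Then
\[
a_{\gamma\bv}(\gamma x)=(\delta\beta_{\delta^{-1}x})(\gamma^{-1}),
\]
which gives the first identity. A neighbor of $\bv$ lies in $\delta\delta'D$ for some $\delta'\in\Gamma_0$, which gives the second.
\end{proof}

\subsection{Quasimodes on the tree}\label{s53}

\begin{lemma}\label{tree}
Let $\phi_i\in\ell^2(\mathbf T_d;\cH)$ be unit vectors with $\|(\Delta-\lambda)\phi_i\|\to0$. After passing to a subsequence, there are $\psi_i\in\ell^2(\mathbf T_d;\cH)$ whose norms converge to a positive number, such that
\begin{gather}
\sm_{\psi_i(\bv)}\leqslant2\sum_{\dist(\bv,\bv')\leqslant1}\sm_{\phi_i(\bv')},\label{dom}\\
\lim_{i\to\infty}\sum_{\bv\in\mathbf T_d}\Big\|\sum_{\bv'\sim\bv}\sm_{\psi_i(\bv')}-d\,\sm_{\psi_i(\bv)}\Big\|=0.\label{harm}
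\end{gather}
\end{lemma}

\begin{proof}
Fix an end of the tree, and let $\bv^-$ be the neighbor of $\bv$ toward it. The operator $(S\phi)(\bv)=q^{-1/2}\phi(\bv^-)$ is an isometry, and $\Delta=\sqrt q\,(S+S^*)$. Hence $\lambda=2\sqrt q\cos\theta$ with $\theta$ real.

Put $R=S+S^*-2\cos\theta$, so that $R\phi_i\to0$. The projection $\Pi=1-SS^*$ equals $[R,S]$. Therefore
\[
\|\Pi\phi_i\|^2=\langle[R,S]\phi_i,\phi_i\rangle\leqslant2\|R\phi_i\|\to0,
\]
and consequently
\[
(S-e^{\ii\theta})(S-e^{-\ii\theta})\phi_i=(SR+\Pi)\phi_i\to0.
\]
Pass to a subsequence along which $\|(S-e^{-\ii\theta})\phi_i\|$ converges. If the limit is zero, take $\psi_i=\phi_i$. Otherwise take $\psi_i=(S-e^{-\ii\theta})\phi_i$. In both cases \eqref{dom} holds, and $(S-\zeta)\psi_i\to0$ for some $|\zeta|=1$.

Put $\epsilon_{\bv}=\sm_{\psi_i(\bv)}-q^{-1}\sm_{\psi_i(\bv^-)}$. By \eqref{spec} and the Cauchy--Schwarz inequality, $\sum_{\bv}\|\epsilon_{\bv}\|\to0$. The measure in \eqref{harm} equals $\sum_{\bm w:\,\bm w^-=\bv}\epsilon_{\bm w}-q\,\epsilon_{\bv}$, so \eqref{harm} follows.
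\end{proof}

\subsection{Vanishing of the singular part}\label{s54}

\begin{proof}[Proof of Theorem \ref{main}]
The claims about $\cE_v$ are Lemma \ref{exceptional}. Suppose that the singular part of some $\mu_{\bv}$ is not carried by $\cE$. Choose an invariant Lebesgue null Borel set $B$, disjoint from $\cE$, such that $B\cup\cE$ carries the singular parts of all $\mu_{\bv}$. Replace $u$ by a multiple of $\pi(\mathbf 1_B)u$. Then \eqref{limit} still holds, every $\mu_{\bv}$ is carried by $B$, and we may assume that $\sum_{\bv\in D}|\mu_{\bv}|=1$.

Let $\mu$ be a probability measure of the form $\sum_{\bv}c_{\bv}\mu_{\bv}$ with all $c_{\bv}>0$. It satisfies the hypotheses of Lemma \ref{cutoff}.

\emph{Step 1: square-summable quasimodes.} Take $a_{\bv}$ from Lemma \ref{cutoff}, and put $\phi(\bv)=\pi(\sqrt{a_{\bv}})u(\bv)$. By \eqref{limit} and \eqref{reiter},
\begin{equation}\label{fold}
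\sum_{\gamma}\gamma^{-1}\sm_{\phi(\gamma\bv)}=\sum_\gamma(a_{\gamma\bv}\circ\gamma)\,\mu_{\bv}=\mu_{\bv}.
\end{equation}
In particular $\|\phi\|=1$. Since $\Delta u=\lambda u$,
\[
((\Delta-\lambda)\phi)(\bv)=\sum_{\bv'\sim\bv}\pi\big(\sqrt{a_{\bv'}}-\sqrt{a_{\bv}}\big)u(\bv').
\]
Using $|\sqrt a-\sqrt{a'}|^2\leqslant|a-a'|$, and then \eqref{limit} and \eqref{reiter}, we obtain
\[
\|(\Delta-\lambda)\phi\|^2\leqslant d\sum_{\bv'}\sum_{\bv\sim\bv'}\int|a_{\bv'}-a_{\bv}|\,d\mu_{\bv'}\leqslant d^2\eps.
\]
Letting $\eps\to0$ gives a sequence $\phi_i$ to which Lemma \ref{tree} applies.

\emph{Step 2: a harmonic family of measures.} Put
\[
\nu^i_{\bv}=\sum_\gamma\gamma^{-1}\sm_{\psi_i(\gamma\bv)}.
\]
Then $\nu^i_{\gamma\bv}=\gamma\nu^i_{\bv}$ and $\sum_{\bv\in D}|\nu^i_{\bv}|=\|\psi_i\|^2$. By \eqref{dom} and \eqref{fold}, $\nu^i_{\bv}\leqslant2\sum_{\dist(\bv,\bv')\leqslant1}\mu_{\bv'}$, a bound independent of $i$. Take weak limits along a subsequence. Using \eqref{harm}, we obtain measures $\nu_{\bv}\ll\mu$, not all zero, with
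\[
\nu_{\gamma\bv}=\gamma\nu_{\bv},\qquad\nu_{\bv}=\frac1d\sum_{\bv'\sim\bv}\nu_{\bv'}.
\]
The masses $|\nu_{\bv}|$ define a harmonic function on the finite connected graph $X$. They are therefore constant, and we normalize them to one.

\emph{Step 3: invariance.} Let $\vartheta(\gamma)$ be the probability that the simple random walk from $o$ first returns to the orbit $\Gamma o$ at $\gamma o$. Reversing paths shows that $\vartheta$ is symmetric. Its support generates $\Gamma$, since every loop in $X$ at the base vertex is a concatenation of first-return loops. The return time is that of a walk on a finite graph and has finite mean, so $\sum\vartheta(\gamma)\log\|\chi(\gamma)\|<\infty$.

Optional stopping gives $\nu_o=\sum\vartheta(\gamma)\gamma\nu_o$. By Proposition \ref{stiff}, $\nu_o$ is invariant. Since $\nu_o\ll\mu$, this contradicts Lemma \ref{cutoff}.
\end{proof}

\section{Applications}\label{s6}

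We verify \textbf{[AM]} for large powers in \S\,\ref{s61} and exclude atoms in \S\,\ref{s62}. Together with Theorem \ref{main}, this proves Theorem \ref{examples}. In \S\,\ref{s63} we prove Proposition \ref{sharp}.

\subsection{Matrices in general position}\label{s61}

Let $\gamma_1,\dots,\gamma_r$ be the free generators of $\Gamma$ given by the spanning tree. A \emph{letter} is one of the $\gamma_i^{\pm1}$. For $s=\gamma_i^{\pm1}$ put $E_s=E_i^{\pm1}$, so that $\chi(s)=E_s^j$. Let $W_{s,t}$ be the sum of the eigenlines of $E_s$ for its $t$ largest eigenvalues. For a subspace $V$ of dimension $k$, put
\[
c_s(V)=\sum_{t=1}^{m-1}\dim(V\cap W_{s,t})-\frac{k(k-1)}2\geqslant0.
\]
This function is upper semicontinuous. The tuple is in \emph{general position} if
\begin{equation}\label{gp}
\sum_sc_s(V)\leqslant\kappa:=k(m-k)
\end{equation}
for all complex subspaces $V$ of every dimension $0<k<m$.

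Grassmannians are projective, so the tuples $(h_i)\in\Sp_{2n}(\mathbb C)^r$ for which $(h_iE_ih_i^{-1})$ satisfies \eqref{gp} form a Zariski open set. To see that it is nonempty, identify $\mathbb C^m$ with the binary forms of degree $m-1$, equipped with their $\SL_2$-invariant symplectic form. Take pairwise independent linear forms $\ell_s$, one for each letter. For $s=\gamma_i$, the symplectic form pairs the lines spanned by $\ell_s^{m-t}\ell_{s^{-1}}^{t-1}$ by the rule $t\leftrightarrow m+1-t$. It pairs the ordered eigenlines of $E_i$ in the same way, so some $h_i$ maps the latter to the former. Then $c_s(V)$ is the multiplicity of $\ell_s$ in the Wronskian of $V$. The Wronskian is a nonzero form of degree $\kappa$, so \eqref{gp} holds. Since $\Sp_{2n}(\Z)$ is Zariski dense, the $h_i$ can be taken integral.

The next argument adapts the dimension count for limit linear series of Eisenbud--Harris \cite{EH}.

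\begin{prop}
If the tuple is in general position and $j$ is large, then \textbf{[AM]} holds.
\end{prop}

\begin{proof}
Fix $k$. Suppose that $V_j\to V$ and $E_s^jV_j\to V'$ in $\Gr_k$ along a subsequence. Choose a complement in $V$ to $V\cap W_{s^{-1},m-t}$, and approximate it by subspaces of $V_j$. Their images under $E_s^j$ accumulate inside $W_{s,t}$. Hence
\[
\dim(V'\cap W_{s,t})+\dim(V\cap W_{s^{-1},m-t})\geqslant k.
\]
Summing over $t$ gives $c_s(V')+c_{s^{-1}}(V)\geqslant\kappa$.

Let $a_s(V)$ be the maximum of $c_s$ on the closed $\eps$-ball about $V$ in $\Gr_k$. We use compactness twice, first choosing $\eps$ small and then $j$ large. This gives
\begin{equation}\label{EH}
\sum_sa_s(V)\leqslant\kappa,\qquad a_s(E_s^jV)+a_{s^{-1}}(V)\geqslant\kappa\qquad(V\in\Gr_k).
\end{equation}

Fix $V$. For an oriented edge $e=(\gamma,\gamma s)$ of the Cayley tree of $\Gamma$, put
\[
a(e)=a_s(\chi(\gamma)^{-1}V),\qquad f(e)=a(\bar e)-a(e),
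\]
where $\bar e$ is the reversed edge. Then $f$ is the increment of a function $h_V$ on $\Gamma$, defined up to a constant. By \eqref{EH}, $f(e)\geqslant\kappa-2a(e)$. So the sum of $f$ over two edges leaving a vertex is nonnegative, and the sum over three is positive.

Thus $h_V$ is convex along geodesics, and its set of minimizers has no branch vertex. If this set is nonempty, it is a point, segment, ray or line. We then assign to $V$ the uniform measure on its one or two endpoints in $\Gamma\cup\partial\Gamma$. If it is empty, every vertex has exactly one descending edge and all its other edges ascend. The descending rays then converge to a common end, and we assign to $V$ the Dirac mass there.

This assignment is Borel and equivariant. The actions of a free group on itself and on its boundary are amenable \cite[\S\,5.1]{BO}. Integrating their almost equivariant maps against the assigned measures gives \textbf{[AM]}.
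\end{proof}

\subsection{Generic translations}\label{s62}

\begin{prop}
If the tuple is in general position and $j$ is large, then $\cE$ is empty for almost every $b=(b_1,\dots,b_r)$.
\end{prop}

\begin{proof}
We first construct an affine action on $\R^m$, with linear part $\chi$, in which no noncyclic subgroup has a fixed point.

The spaces $W_{s,n}$ are pairwise transverse, since a line in two of them would violate \eqref{gp}. Choose points $y_s=y_{s^{-1}}\in\R^m$ so that no three of the affine spaces $L_s=y_s+W_{s,n}$ meet. A generic choice works, because among any three letters some generator occurs only once. Let $s$ act by $x\mapsto y_s+E_s^j(x-y_s)$.

Suppose that a finitely generated noncyclic subgroup $\Gamma'$ fixes a point $x$. Its minimal invariant subtree in the Cayley tree has no leaves, has a branch vertex, and has finitely many orbits of vertices. So the points $x_\gamma=\gamma^{-1}x$, for $\gamma$ in this subtree, form a finite set. Let $R$ be their largest norm.

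If $(\gamma,\gamma s)$ is an edge of the subtree, then $x_\gamma=sx_{\gamma s}$. Since $E_s$ contracts $W_{s^{-1},n}$,
\[
\dist(x_\gamma,L_s)\leqslant\eps_j(1+R),
\]
where $\eps_j\to0$ independently of $\Gamma'$. Every vertex has two such edges, so transversality gives $R\leqslant C+C\eps_j(1+R)$. Hence $R$ is uniformly bounded for large $j$. At a branch vertex, $x_\gamma$ is then a point of bounded norm within $O(\eps_j)$ of three of the $L_s$. This is impossible for large $j$.

Now return to the torus, and fix $\Gamma'$ as above. The pairs $(b,x)$ for which $\Gamma'$ fixes $x$ form a closed subgroup of $(\T^m)^{r+1}$. If its projection to the variable $b$ had positive measure, that projection would be onto. Passing to Lie algebras, $\Gamma'$ would have a fixed point in every affine action on $\R^m$ with linear part $\chi$. We have just excluded this. There are countably many $\Gamma'$, so the proposition follows.
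\end{proof}

\subsection{Sharpness}\label{s63}

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Given $\eps>0$, choose a finitely supported unit vector $\phi\in\ell^2(\mathbf T_d)$ with $\|(\Delta-\lambda)\phi\|\leqslant\eps$. Almost every point of $\T^m$ has trivial stabilizer. Choose such a point $x$ so close to $0$ that $\alpha_{\bv}^{-1}x$ is within $\eps$ of $0$ whenever $\phi(\bv)\neq0$. Let $\psi_N$ be normalized coherent states concentrating at $x$ \cite{BD}, and put
\[
u_N(v)=\sum_{\bv\text{ above }v}\phi(\bv)M_{\bv,N}^{-1}\psi_N.
\]
Then $\Delta^Nu_N$ is given by the same formula with $\Delta\phi$ in place of $\phi$. The summands concentrate at the distinct points $\alpha_{\bv}^{-1}x$, so they are asymptotically orthogonal. Hence $\|u_N\|\to1$ and $\limsup\|(\Delta^N-\lambda)u_N\|\leqslant\eps$. The limiting measures are supported within $\eps$ of $0$. A diagonal argument with $\eps\to0$ finishes the proof.

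(2) In the standard basis $(e_l)_{l\in(\Z/N)^n}$ of $\cH_N$, we have \cite[\S\,3.3]{KM}
\[
U_{(y,\eta)/N}\,e_l=e^{2\pi\ii\langle y,l\rangle/N-\pi\ii\langle y,\eta\rangle/N}e_{l-\eta}.
\]
Take $N=k^2$ with $k$ even, and put $\psi_N=k^{-n/2}\sum_{l\in(\Z/k)^n}e_{kl}$. The formula shows that $\psi_N$ spans the space of solutions of
\[
U_{k(y,\eta)/N}\,\psi=(-1)^{\langle y,\eta\rangle}\psi\qquad((y,\eta)\in\Z^{2n}).
\]
It also shows that $\langle U_{\omega/N}\psi_N,\psi_N\rangle=0$ unless $\omega\in k\Z^{2n}$. So $\psi_N$ equidistributes.

The cat map of $E$ conjugates $U_{\omega/N}$ to $U_{E^T\omega/N}$. If $E\equiv I\bmod2$, it therefore preserves the equations above, and we can choose its phase so that it fixes $\psi_N$. Then $u_N(v)=\phi(v)\psi_N$ is an exact eigensection with the stated limit.
\end{proof}

Finally, injectivity of $\chi$ is not enough for Theorem \ref{main} when $n\geqslant2$. Suppose that all edge matrices have the block form $\mathrm{diag}(A,A^{-T})$. Then $e_0$ is a common eigenvector of their cat maps, and it concentrates on a Lagrangian subtorus. This is the scarring mechanism found by Kelmer \cite{Ke}.

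\end{document}
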